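\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ques}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\FSW}{FSW}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\en}{\mathsf e}
\newcommand{\HM}{\widecheck{HM}}

\title{On Seifert-fibered Dehn twists and contactomorphisms of hyperbolic 3-manifolds}
\author{Claude}
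\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the contact mapping class group of a closed hyperbolic $3$-manifold can be infinite. For every $n$ we construct a Stein fillable contact structure on a hyperbolic rational homology sphere whose contact mapping class group contains a copy of $\Z^n$ consisting of smoothly and formally trivial contactomorphisms. The proof converts the family Seiberg--Witten invariant of a four-dimensional Dehn twist, computed by Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz, into an obstruction for loops of contact structures. This obstruction survives Legendrian surgery.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the gap between smooth isotopy and contact isotopy in dimension three. Our tool comes from dimension four. It is the map on monopole Floer homology induced by a Dehn twist along a Seifert-fibered $3$-manifold, which was computed in \cite{KLMM24}. We apply it to \emph{contactomorphisms of hyperbolic manifolds} (\S\ref{intro:hyp}) and to \emph{symplectic forms with concave boundary} (\S\ref{intro:caps}).

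Let $\xi$ be a contact structure on a closed oriented $3$-manifold $Y$. All contact structures are positive and co-oriented, and contactomorphisms preserve the co-orientation. Write $\C(Y,\xi)$ for the component of $\xi$ in the space of contact structures, and put
\[
\K(Y,\xi)=\ker\big(\pi_0\Cont(Y,\xi)\to\pi_0\Diff(Y)\big).
\]
Gray stability gives an exact sequence
\begin{equation}\label{eq:gray}
\pi_1\Diff(Y)\longrightarrow\pi_1\C(Y,\xi)\longrightarrow\K(Y,\xi)\longrightarrow1.
\end{equation}
An element of $\K(Y,\xi)$ is \emph{formally trivial} if it comes from a loop of contact structures that is contractible as a loop of plane fields. It is \emph{exotic} if it is formally trivial but not trivial.

Fern\'andez and Mu\~noz-Ech\'aniz \cite{FM25} found the first exotic contactomorphisms of infinite order. These are twists along the separating sphere of a connected sum, and the sphere is essential to the proof. Hyperbolic manifolds are at the opposite extreme. They contain no essential spheres or tori along which to twist, and their smooth mapping class groups are finite.

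\begin{ques}\label{ques}
Can a tight contact structure on a closed hyperbolic $3$-manifold have an infinite contact mapping class group? Can it have exotic contactomorphisms?
\end{ques}

Our main result answers both parts.

\begin{thm}\label{thm:main}
For every $n\geq1$ there is a closed hyperbolic rational homology $3$-sphere $Y$ with a Stein fillable contact structure $\xi$ such that $\pi_0\Cont(Y,\xi)$ contains a subgroup isomorphic to $\Z^n$, all of whose non-trivial elements are exotic.
\end{thm}

\subsection{Contactomorphisms of hyperbolic manifolds}\label{intro:hyp}

Two finiteness theorems point towards the opposite answer. Gabai \cite{Gab01} proved that the diffeomorphism group of a closed hyperbolic $3$-manifold is homotopy equivalent to its finite isometry group. Colin, Giroux and Honda \cite{CGH09} proved that the space of tight contact structures on a closed atoroidal $3$-manifold has finitely many components. Theorem \ref{thm:main} shows that the first theorem has no contact analogue, and that the second does not extend from $\pi_0$ to $\pi_1$.

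Let us compare with earlier work. The tight $3$-sphere has no exotic contactomorphisms \cite{EM21}, while Vogel \cite{Vog18} found one of finite order on an overtwisted $3$-sphere. Loops of contact structures of infinite order are known on torus bundles \cite{GG04,Bou06}, on $S^1\times S^2$ \cite{DG10}, and on Legendrian circle bundles over surfaces \cite{GM17}. These manifolds, like those of \cite{FM25}, contain essential spheres or tori. We know of no earlier infinite contact mapping class group on a tight hyperbolic $3$-manifold, and of no earlier exotic contactomorphism of infinite order on a tight irreducible one. In smooth four-dimensional topology, the analogous passage from connected sums to irreducible and aspherical manifolds was made in \cite{BK24,KLMM26}.

Let $\Sigma=\Sigma(2,3,7)$, oriented as the link of its singularity, and let $Y_*=-\Sigma$. Our examples are surgeries on connected sums of copies of $Y_*$. With one copy there is no restriction on the knot.

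\begin{corollary}\label{cor:knots}
Let $K\subset Y_*$ be any hyperbolic knot. For every sufficiently negative integer $p$, the $p$-surgery on $K$ is hyperbolic and carries a Stein fillable contact structure with an exotic contactomorphism of infinite order.
\end{corollary}

\subsection{Dehn twists on symplectic caps}\label{intro:caps}

The obstruction behind Theorem \ref{thm:main} is phrased in the following terms.

\begin{definition}
Let $V$ be a compact oriented $4$-manifold with $\partial V=-Y_-\sqcup Y_+$, where $Y_\pm$ may be empty or disconnected. A \emph{symplectic loop} on $V$ is a smooth family $\omega_t$, $t\in\R/\Z$, of symplectic forms such that $\omega_t=d(e^s\theta^\pm_t)$ on fixed collars $[0,\epsilon)\times Y_-$ and $(-\epsilon,0]\times Y_+$, where the $\theta_t^\pm$ are contact forms. We call $\ker\theta_t^-$ its \emph{concave boundary loop} and $\ker\theta^+_t$ its \emph{convex boundary loop}. The class $[\omega_t]$ may vary.
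\end{definition}

The manifold $Y_*$ has a Stein fillable contact structure $\xi_*$, described in \S\ref{sec:rotation}. If $\varphi_t$, $t\in\R/\Z$, is the Seifert circle action, then $\varphi_t^*\xi_*$ is a loop of contact structures. We call it the \emph{rotation loop} $\gamma$.

For a $4$-manifold $Z$ with $\partial Z=-Y_*$, the same action defines the \emph{boundary Dehn twist} $\tau$. It is supported in a collar, where $\tau(s,y)=(s,\varphi_{\kappa(s)}(y))$ and $\kappa$ increases from $0$ to $1$.

\begin{thm}\label{thm:cap}
Let $Z$ be a compact connected oriented $4$-manifold with $\partial Z=-Y_*$ and $b^+(Z)\geq3$.
\begin{enumerate}
\item If $Z$ carries a symplectic loop whose concave boundary loop is freely homotopic to $\gamma^k$, then $k=0$.
\item If $\omega$ is a symplectic form on $Z$ with concave boundary $(Y_*,\xi_*)$, then the forms $(\tau^k)^*\omega$, $k\in\Z$, lie in distinct path components of the space of symplectic forms that agree with $\omega$ near $\partial Z$.
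\end{enumerate}
\end{thm}

Part (2) contrasts with the convex case. On a filling of the $S^1$-invariant contact structure of $\Sigma$, the boundary twist is a symplectomorphism \cite[\S1.3]{KLMM24}. Kang, Park and Taniguchi \cite{KPT26} recently showed that the space of symplectic forms on $D^4$ which are standard near the boundary is disconnected. Part (2) gives infinitely many components, but for a concave boundary.

\subsection{Outline and comments}

\S\ref{sec:loops} contains the contact topology. Its main point is that a loop of contact structures can be made constant near a Legendrian representative of any knot type. The loop then survives Legendrian surgery on that knot. This rests on the stabilisation theorem of Fuchs and Tabachnikov \cite{FT97,DG09}.

\S\ref{sec:vanishing} proves that a diffeomorphism which preserves a symplectic cap up to deformation has vanishing family Seiberg--Witten invariant, whatever is glued to the cap. The analysis adapts estimates of Taubes \cite{Tau94}, Kronheimer--Mrowka \cite{KM97} and Mrowka--Rollin \cite{MR06}. One can view the result as a substitute for a family version of Echeverria's naturality theorem \cite{Ech20}, for the invariant defined in \cite{Mun24}. We need only compactness, and we use neither of these last two papers.

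\S\ref{sec:nonvanishing} shows that the invariant of the Dehn twist on a cap does not vanish. The key input is due to Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM24}: the twist sends the reduced class in the Floer homology of $\Sigma$ to the bottom of the tower. They obtain the reduced class from a filling of $\Sigma$. We obtain it from a cap of $-\Sigma$.

\S\ref{sec:proofs} deduces the theorems. If our loop on the surgered manifold were contractible, the surgery cobordism could be closed off to a cap that violates Theorem \ref{thm:cap}.

Our contact structures arise from surgery on stabilised knots. We do not know whether universally tight examples exist, or whether $\K(Y,\xi)$ is finitely generated in our examples.

\section{Loops of contact structures and symplectic cobordisms}\label{sec:loops}

The \emph{support} of a loop $\xi_t$ is the closure of the set of points at which $\xi_t$ depends on $t$.

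\subsection{Gluing and handles}

\begin{lemma}\label{lem:glue}
Let $V$ and $V'$ carry symplectic loops. Let $Y$ be a union of convex boundary components of $V$ and also a union of concave boundary components of $V'$. If the two boundary loops on $Y$ are freely homotopic, then $V\cup_YV'$ carries a symplectic loop with the given boundary loops on the remaining components.
\end{lemma}

\begin{proof}
The contact forms defining a given contact structure form a convex set. Hence there is a homotopy $\theta_{t,u}$, $u\in[0,1]$, between the two loops of contact forms, which we take to be stationary near $u=0,1$. On $[0,T]\times Y$ put $\omega_t=d(e^s\theta_{t,s/T})$. Then
\[
\omega_t^2=2e^{2s}\,ds\wedge(\theta_{t,u}+T^{-1}\partial_u\theta_{t,u})\wedge d\theta_{t,u},
\]
which is positive for large $T$. Insert this piece between $V$ and $V'$, and multiply the forms on $V'$ by $e^T$.
\end{proof}

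\begin{lemma}\label{lem:handle}
Let $\xi_t$ be a loop of contact structures on $Y$ whose support misses the attaching locus of a collection of Weinstein $1$- or $2$-handles. Then the handle cobordism carries a symplectic loop with concave boundary loop $\xi_t$. Its convex boundary loop equals $\xi_t$ away from the surgery region and is constant on that region.
\end{lemma}

\begin{proof}
Choose contact forms $\theta_t$ independent of $t$ near the attaching locus. Weinstein's construction \cite{Wei91} changes $([0,1]\times Y,d(e^s\theta_t))$ only near that locus, so the same handles serve for all $t$.
\end{proof}

\subsection{The rotation loop}\label{sec:rotation}

Let $F$ be the plumbing of ten $(-2)$-spheres along the star-shaped tree whose three arms have $1$, $2$ and $6$ vertices. Its boundary is Seifert fibered with Euler number $-2+\frac12+\frac23+\frac67=\frac1{42}$, so $\partial F=Y_*$. We have
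\[
\chi(F)=11,\qquad\sigma(F)=-8,\qquad b^+(F)=1.
\]
Attaching the $2$-handles along Legendrian unknots with $tb=-1$ makes $F$ a Stein domain with $c_1=0$ \cite{Gom98}. Let $\omega_F$ be its symplectic form, and let $\xi_*=\ker\theta_*$ be the contact structure on the boundary.

Equivariant plumbing \cite{Orl72} extends the Seifert action $\varphi_t$ over $F$. By uniqueness of collars, we may assume that the action is a product on a collar where $\omega_F=d(e^s\theta_*)$. The forms $\varphi_{kt}^*\omega_F$ then prove:

\begin{lemma}\label{lem:F}
For every $k\in\Z$, the manifold $F$ carries a symplectic loop with convex boundary loop $\gamma^k$.
\end{lemma}

\subsection{Making a loop constant near a knot}

We use two known results. The first is the stabilisation theorem, proved in \cite{FT97} for $\R^3$ and in \cite[\S4]{DG09} in general: \emph{two smoothly isotopic oriented Legendrian knots in a contact $3$-manifold become Legendrian isotopic after each is stabilised suitably.} The second is that $\Diff(S^1\times D^2,\partial)$ is contractible \cite[Appendix]{Hat83}, and that $\pi_0\Diff(T^2\times I,\partial)\cong\Z^2$ is generated by the twists along $T^2$ \cite{Wal68}.

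\begin{proposition}\label{prop:fix}
Let $\xi_t$ be a loop of contact structures on an integral homology sphere $Y$, with support $A$. Let $K\subset Y$ be a knot with closed tubular neighbourhood $N$. Then $\xi_t$ is homotopic, fixing $\xi_0$, to a loop with support in $A\cup N$ which is constant near a $\xi_0$-Legendrian knot $\Lambda\subset\inte N$. The knot $\Lambda$ is smoothly isotopic to $K$ in $N$.
\end{proposition}

\begin{proof}
Orient $K$. All knots below lie in $\inte N$ and are isotopic there to $K$. We freely reparametrise the loop and let it pause, which does not change its support.

\emph{Step 1: a loop of Legendrian knots.} For each $t$ choose a $\xi_t$-Legendrian knot. By Gray stability it extends to a family of $\xi_{t'}$-Legendrian knots for $t'$ near $t$. We can therefore divide $[0,1]$ into finitely many intervals, each carrying such a family. Let $\Lambda_0$ be the initial knot of the first family.

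At a division point $t_i$, the stabilisation theorem in $(\inte N,\xi_{t_i})$ joins stabilisations of the two knots that meet there. At $t=1$ it joins stabilisations of the final knot and of $\Lambda_0$. Stabilisations can be carried along families, and the two kinds $S_\pm$ commute up to Legendrian isotopy. So we obtain a path of $\xi_t$-Legendrian knots from $S_+^aS_-^b\Lambda_0$ to $S_+^{a'}S_-^{b'}\Lambda_0$, for some $a,b,a',b'\ge0$.

Since $Y$ is a homology sphere, the Thurston--Bennequin and rotation numbers are defined, and they are constant along the path. Hence $a+b=a'+b'$ and $a-b=a'-b'$. The path therefore closes up to a loop.

\emph{Step 2: a loop of neighbourhoods.} Let $\nu=S^1\times D^2$ be a thin round neighbourhood of the zero section in $J^1S^1$. Gray stability and contact isotopy extension thicken our loop of knots to a path of contact embeddings $j_t\colon\nu\to(\inte N,\xi_t)$.

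The germ of $j_0^{-1}j_1$ preserves the oriented zero section. Any such germ is isotopic to the identity through such germs. Indeed, after composing with the lift of a diffeomorphism of $S^1$ it fixes the zero section pointwise. Conjugation by fibre dilations then deforms it to the contactomorphism induced by multiplying functions by a fixed positive function, and these form a convex set. After shrinking $\nu$, we may thus assume that $j_t$ is a loop.

\emph{Step 3: making it contractible.} Let $i\colon\nu'\to\inte\nu$ be a standard neighbourhood of a single stabilisation of the core of $\nu$. Let $\mathcal E$ be the component of $j_0i$ in the space of smooth embeddings $\nu'\to\inte N$. The complement in $N$ of the interior of $j_0i(\nu')$ is $T^2\times I$, so there is a fibration
\[
\Diff(T^2\times I,\partial)\longrightarrow\Diff(N,\partial)\longrightarrow\mathcal E .
\]
It follows that $\pi_1\mathcal E\cong\Z^2$. A basis $\ell,\mu$ is given by precomposing $j_0i$ with the rotations of the factors $S^1$ and $D^2$ of $\nu'$.

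Let $R_t$ and $R'_t$ be the rotations of the $S^1$ factors of $\nu$ and $\nu'$. Both are loops of contactomorphisms. The loop $j_0iR'_t$ represents $\ell$. Stabilisation changes the contact framing by one, so $i$ is smoothly isotopic to $(z,w)\mapsto(z,\epsilon z^{\pm1}w)$. Thus $j_0R_ti$ represents $\ell\mp\mu$. These two classes generate $\pi_1\mathcal E$. For suitable integers $p,q$, the loop of contact embeddings
\[
j'_t=j_t\,R_{pt}\,i\,R'_{qt}\colon\nu'\to(\inte N,\xi_t)
\]
is therefore contractible in $\mathcal E$.

Lifting a contraction gives a contractible based loop $h_t$ in $\Diff(N,\partial)$ with $h_tj'_0=j'_t$. Extend $h_t$ by the identity. The loop $h_t^*\xi_t$ is homotopic to $\xi_t$, has support in $A\cup N$, and is constant on $j'_0(\nu')$. Take $\Lambda$ to be the core of $j'_0(\nu')$.
\end{proof}

Further stabilisations of $\Lambda$ can be made inside the region where the loop is constant. So $tb(\Lambda)$ can be any sufficiently negative integer.

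\section{Monopoles on symplectic caps}\label{sec:vanishing}

For a spin-c structure $\s$ on a compact oriented $4$-manifold $M$ which is closed or bounded by a homology sphere, put
\[
d(M,\s)=\tfrac14\big(c_1(\s)^2-2\chi(M)-3\sigma(M)\big).
\]
Let $X$ be closed with $b^+(X)\geq3$ and $d(X,\s)=-1$, and let $f$ be a diffeomorphism which preserves $\s$ and acts trivially on homology. The \emph{family Seiberg--Witten invariant} $\FSW(X,\s,f)\in\Z$ counts monopoles on the fibres of the mapping torus of $f$. It depends only on the isotopy class of $f$, and it is additive in $f$; see \cite[\S6]{KLMM24}. It vanishes if some fibrewise metric and perturbation admit no solutions.

\begin{proposition}\label{prop:vanish}
Let $X=W\cup_YZ$ be closed with $b^+(X)\geq3$, where $Y=\partial W=-\partial Z$ is an integral homology sphere. Let $f\in\Diff(Z,\partial)$, and assume that its extension by the identity acts trivially on $H_*(X)$. Suppose there is a path $\omega_t$, $t\in[0,1]$, of symplectic forms on $Z$ such that
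\begin{enumerate}
\item $\omega_t=d(e^s\theta)$ on a fixed collar of $\partial Z$, for a fixed contact form $\theta$;
\item $\omega_1=f^*\omega_0$.
\end{enumerate}
If $\s$ restricts to the canonical spin-c structure of $\omega_0$ on $Z$ and $d(X,\s)=-1$, then $\FSW(X,\s,f)=0$.
\end{proposition}

The rest of this section proves the proposition.

\subsection{The equations}

Put $r=e^{s/2}$ and replace $\theta$ by $2\theta$, so that $\omega_t=\frac12d(r^2\theta)$ on the collar. Give the cone $[1,\infty)\times Y$ this form and a compatible conical metric $dr^2+r^2g_Y$. Extend the metric over
\[
W^+=W\cup([1,\infty)\times Y).
\]
Choose $\omega_t$-compatible metrics $g_t$ on $Z$ which agree with the conical one near the boundary and satisfy $g_1=f^*g_0$. We may assume that $(\omega_t,g_t)$ is stationary near $t=0,1$.

For $R>1$ let
\[
X_R=W\cup([1,R]\times Y)\cup Z\cong X,
\]
where $Z$ carries $(R^2\omega_t,R^2g_t)$. This defines a fibrewise metric on the mapping torus of $f$, and a fibrewise symplectic form $\omega$ on the complement of $W$. Extend $r$ over $Z$ by the constant $R$. Below, $C$ denotes constants independent of $R$, $t$ and the solution.

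On the symplectic part there is a canonical spin-c structure, with a unit spinor $\Phi_0$ and a connection $A_0$ such that
\[
D_{A_0}\Phi_0=0,\qquad b:=\nabla_{A_0}\Phi_0\perp\Phi_0;
\]
see \cite{Tau94,KM97}. Extend $\Phi_0$ and $A_0$ over $(W,\s)$, independently of $t$ and $R$. We use the conventions of \cite{KM07}. For $A=A_0+a$, consider the equations
\begin{equation}\label{eq:sw}
D_A\Phi=0,\qquad\rho(d^+a)=(\Phi\Phi^*)_0-(\Phi_0\Phi_0^*)_0+\eta ,
\end{equation}
where $\eta$ is a traceless Hermitian endomorphism supported in $W$. These are perturbed Seiberg--Witten equations on the fibres of the mapping torus. They also make sense on $W^+$, where \emph{they do not depend on $t$}.

\begin{lemma}\label{lem:empty}
There is a smooth $\eta$ for which \eqref{eq:sw} has no solution on $W^+$ with $(a,\Phi-\Phi_0)\in L^2_l$ for all $l$.
\end{lemma}

\begin{proof}
Kronheimer and Mrowka \cite[\S\S2--3]{KM97} show that the gauge-fixed linearisation at such a solution is Fredholm, and that for generic perturbation the moduli space is a manifold. Its dimension is the relative Euler number $e(S^+,\Phi_0)[W,\partial W]$. Since $\Phi_0$ has no zeros outside $W$, this number is $e(S^+)[X]=d(X,\s)=-1$.

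Their perturbations decay exponentially on the cone, but smooth ones supported in a ball $U\subset W$ suffice, by the usual argument. A cokernel element orthogonal to these perturbations has vanishing $2$-form part on $U$. Its spinor part then vanishes on $U\cap\{\Phi\neq0\}$, which is a non-empty open set by unique continuation for $\Phi$. Unique continuation for the adjoint operator shows that the element is zero. The Sard--Smale theorem now applies.
\end{proof}

Fix such an $\eta$.

\subsection{An energy identity}

Let $Q=\frac12\rho(F^+_{A_0^t})+\frac14\mathrm{scal}$, where $A_0^t$ is the induced connection on the determinant line. The Weitzenb\"ock formula shows that a solution satisfies
\begin{equation}\label{eq:weitz}
\nabla_A^*\nabla_A\Phi+Q\Phi+\rho(d^+a)\Phi=0.
\end{equation}
On the symplectic part we have $\nabla_{A_0}^*b+Q\Phi_0=0$. By scaling we also have $|b|\leq C/r$ and $|Q|\leq C/r^2$ there.

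On the symplectic part write $\Phi=\alpha\Phi_0+\beta$ with $\beta\perp\Phi_0$. Let $d_a=d+a$, and let $v$ be the complex $1$-form $\langle\beta,b\rangle$. Define
\[
\en=|d_a\alpha|^2+|\nabla_A\beta|^2+\tfrac12(1-|\Phi|^2)^2+2|\beta|^2 .
\]

\begin{lemma}\label{lem:identity}
On the symplectic part, a solution of \eqref{eq:sw} satisfies
\begin{gather}
d_a^*(d_a\alpha-2v)+\tfrac12(|\Phi|^2-1)\alpha=0,\label{eq:alpha}\\
\en-4\re\langle d_a\alpha,v\rangle+\langle Q\beta,\beta\rangle
=-\tfrac12d^*d|\Phi|^2+2d^*\re(\bar\alpha v)-c*(i\,da\wedge\omega),\label{eq:energy}
\end{gather}
where $c$ is a universal real constant.
\end{lemma}

\begin{proof}
The curvature equation gives
\[
\rho(d^+a)\Phi=\tfrac12(|\Phi|^2-1)\alpha\Phi_0+\tfrac12(|\Phi|^2+1)\beta.
\]
In an orthonormal frame, the Leibniz rule and $\nabla_{A_0}^*b=-Q\Phi_0$ give
\[
(\nabla_A^*\nabla_A+Q)(\alpha\Phi_0)=(d_a^*d_a\alpha)\Phi_0-2\textstyle\sum_k(d_a\alpha)_kb_k .
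\]
Differentiating $\langle\beta,\Phi_0\rangle=0$ yields $\langle\nabla_A\beta,\Phi_0\rangle=-v$. Differentiating once more,
\[
\langle\nabla_A^*\nabla_A\beta,\Phi_0\rangle=-d_a^*v+\textstyle\sum_k\langle\nabla_k\beta,b_k\rangle=-2d_a^*v-\langle\beta,Q\Phi_0\rangle .
\]
So the $\Phi_0$-component of \eqref{eq:weitz} is \eqref{eq:alpha}.

Multiply \eqref{eq:alpha} by $\bar\alpha$, pair \eqref{eq:weitz} with $\beta$, and take real parts. We get
\begin{align*}
\tfrac12d^*d|\alpha|^2-2d^*\re(\bar\alpha v)+|d_a\alpha|^2-2\re\langle d_a\alpha,v\rangle+\tfrac12(|\Phi|^2-1)|\alpha|^2&=0,\\
\tfrac12d^*d|\beta|^2+|\nabla_A\beta|^2-2\re\langle d_a\alpha,v\rangle+\langle Q\beta,\beta\rangle+\tfrac12(|\Phi|^2+1)|\beta|^2&=0.
\end{align*}
The last terms on the left-hand sides add up to
\[
\tfrac12(1-|\Phi|^2)^2+2|\beta|^2+\tfrac12(|\alpha|^2-|\beta|^2-1).
\]
By the curvature equation, the final summand here is $\langle\rho(d^+a)\Phi_0,\Phi_0\rangle$. Only the $\omega$-component of $d^+a$ contributes to this pairing, so it equals $c*(i\,da\wedge\omega)$. Adding the two identities gives \eqref{eq:energy}.
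\end{proof}

\subsection{Uniform bounds}

Fix $r_0>1$ so that $|b|\leq\frac18$ and $|Q|\leq\frac12$ wherever $r\geq r_0$. There the left-hand side of \eqref{eq:energy} is at least $\frac12\en$. Assume $R>r_0+1$. Let $\psi$ be a fixed cutoff function which vanishes on $W\cup\{r\leq r_0\}$ and equals $1$ on $\{r\geq r_0+1\}$.

\begin{lemma}\label{lem:bounds}
Every solution of \eqref{eq:sw} on $X_R$, for any $t$, satisfies
\[
\|\Phi\|_{L^\infty}\leq C,\qquad\int_{X_R}\psi\en\leq C,\qquad\|da\|_{L^2(X_R)}\leq C.
\]
\end{lemma}

\begin{proof}
Pairing \eqref{eq:weitz} with $\Phi$ gives $d^*d|\Phi|^2+|\Phi|^4\leq C|\Phi|^2$. The maximum principle yields the first bound.

Put $E=\int\psi\en$. Multiply \eqref{eq:energy} by $\psi$ and integrate over the closed manifold $X_R$. After integration by parts, the first two terms on the right are supported in the fixed compact set $\{r_0\leq r\leq r_0+1\}$. They are bounded by the $L^\infty$ estimate. On that set $\omega=d\vartheta$, with $\vartheta=\frac12r^2\theta$. Since $\omega$ is closed, two applications of Stokes' theorem give
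\[
\Big|\int\psi\,da\wedge\omega\Big|=\Big|\int d\psi\wedge a\wedge d\vartheta\Big|=\Big|\int d\psi\wedge da\wedge\vartheta\Big|\leq C\|da\|_{L^2}.
\]
Therefore $E\leq C(1+\|da\|_{L^2})$.

On the other hand $\int da\wedge da=0$, so $\|da\|_{L^2}^2=2\|d^+a\|^2_{L^2}$. Where $\psi=1$, the curvature equation and the $L^\infty$ estimate give
\[
|d^+a|^2\leq C\big((1-|\alpha|^2+|\beta|^2)^2+|\alpha|^2|\beta|^2\big)\leq C\en .
\]
The remaining region lies in a fixed compact set, on which $d^+a$ is bounded. Therefore $\|da\|^2_{L^2}\leq C(1+E)$. The two inequalities together prove the lemma.
\end{proof}

\subsection{Finite energy solutions on the cone}

\begin{lemma}\label{lem:decay}
Let $(a,\Phi)$ be a smooth solution of \eqref{eq:sw} on $W^+$. Suppose that $\Phi$ is bounded, $da\in L^2$ and $\int\psi\en<\infty$. Then, after a gauge transformation, $(a,\Phi-\Phi_0)\in L^2_l$ for all $l$.
\end{lemma}

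\begin{proof}
The cone has bounded geometry. On a unit ball, in Coulomb gauge, elliptic estimates bound all derivatives of the solution on the concentric half ball. These bounds do not depend on the ball. Since $\en$ is integrable, it follows that $|\Phi|\to1$ and $\beta\to0$ uniformly as $r\to\infty$. So $|\alpha|\geq\frac12$ on some end $\{r\geq r_1\}$.

As $H^1(Y;\Z)=0$, the phase of $\alpha$ has a logarithm on this end. Hence a gauge transformation of $W^+$ makes $\alpha$ real and positive there, after increasing $r_1$. In this gauge $a=i\im(d_a\alpha)/\alpha$. The fields $a$, $\alpha$, $\beta$ are then given by gauge-invariant expressions, so all their derivatives are uniformly bounded. Moreover
\[
|a|\leq2|d_a\alpha|,\qquad|1-\alpha|\leq\big|1-|\Phi|^2\big|+|\beta|^2.
\]
Thus $u=(a,\Phi-\Phi_0)$ lies in $L^2$.

On the end, \eqref{eq:sw} and the imaginary part of \eqref{eq:alpha} read
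\begin{gather*}
D_{A_0}(\Phi-\Phi_0)=-\rho(a)\Phi,\qquad\rho(d^+a)=(\Phi\Phi^*)_0-(\Phi_0\Phi_0^*)_0,\\
d^*a=\frac2\alpha\Big(\sum_ka_k\,\partial_k\alpha+i\im d_a^*v\Big).
\end{gather*}
Treating one factor of each product as a coefficient, this is a homogeneous linear first-order system for $u$. Its coefficients are bounded together with all their derivatives. Its symbol is triangular, with the Dirac operator and $d^+\oplus d^*$ on the diagonal, so it is uniformly elliptic. The interior estimates $\|u\|_{L^2_l(B_{1/2})}\leq C_l\|u\|_{L^2(B_1)}$, summed over a uniformly locally finite cover, finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
Suppose $\FSW(X,\s,f)\neq0$. Then for every $R$ there is a solution of \eqref{eq:sw} on $X_R$, for some value of $t$. Let $R\to\infty$. Each compact subset of $W^+$ lies in $X_R$ for large $R$, and the equations on it depend on neither $R$ nor $t$.

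By Lemma \ref{lem:bounds} and local compactness for the Seiberg--Witten equations \cite[\S5]{KM07}, a subsequence converges on compact sets, after gauge transformations, to a solution on $W^+$. The limit inherits the three bounds of Lemma \ref{lem:bounds}. Lemma \ref{lem:decay} then contradicts Lemma \ref{lem:empty}.
\end{proof}

\section{Monopole Floer homology and the Dehn twist on a cap}\label{sec:nonvanishing}

We write $\hat1\in\widehat{HM}(S^3)$ and $\check1\in\HM(S^3)$ for the standard generators, and $M^\circ$ for $M$ with an open ball removed. If $\partial Z=\Sigma$ and $b^+(Z)\geq3$, a spin-c structure on $Z$ has a homogeneous relative invariant
\[
x(Z,\s)=\overrightarrow{HM}(Z^\circ,\s)(\hat1)\in\HM(\Sigma).
\]

The manifold $\Sigma$ is the unit tangent bundle of the hyperbolic orbifold $S^2(2,3,7)$. It is therefore ``Floer simple'' in the sense of \cite{KLMM24}, and the integer $m=\chi(C)/\deg N$ of that paper equals $1$. Its Fr\o yshov invariant is $0$. We quote the following from \cite[\S\S6--8]{KLMM24}. Part (3) is a case of J.~Lin's gluing theorem \cite{Lin22}.

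\begin{theorem}[Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz]\label{thm:input}\leavevmode
\begin{enumerate}
\item $\HM(\Sigma)=\mathcal T\oplus\Z g$. Here $g$ has degree $-1$, and $\mathcal T$ is the image of $\overline{HM}(\Sigma)$. It is a tower supported in even non-negative degrees, with generator $\check1_\Sigma$ in degree $0$.
\item The mapping torus of the Dehn twist on $[0,1]\times\Sigma$ induces a map $\Delta$ of degree $1$ on $\HM(\Sigma)$, and $\Delta(g)=\pm\check1_\Sigma$.
\item If $X=Z\cup_\Sigma W$ is closed, $\partial Z=\Sigma$, $b^+(Z)\geq3$ and $d(X,\s)=-1$, then
\[
\FSW(X,\s,\tau)\cdot\check1=\HM(W^\circ,\s)\big(\Delta\,x(Z,\s)\big).
\]
\end{enumerate}
\end{theorem}

From now on, let $W$ be the trace of $(-1)$-surgery on the figure-eight knot. The $(+1)$-surgery on this amphichiral knot is $\Sigma$, so $\partial W=-\Sigma=Y_*$. Give $W$ a spin-c structure $\s_W$ with $c_1^2=-1$.

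\begin{proposition}\label{prop:nonvanish}
Let $(Z,\omega)$ be a compact connected symplectic $4$-manifold with concave boundary $(Y_*,\xi_*)$ and $b^+(Z)\geq3$. Let $X=W\cup Z$ and $\s=\s_W\cup\s_\omega$. Then $d(X,\s)=-1$, and $\FSW(X,\s,\tau^k)=\pm k$ for all $k$.
\end{proposition}

\begin{proof}
After rescaling and inserting a collar, $F\cup Z$ is a closed symplectic manifold. Its canonical spin-c structure has $d=0$. The number $d$ is additive under gluing along $Y_*$, and
\[
d(F)=\tfrac14(0-22+24)=\tfrac12,\qquad d(W,\s_W)=\tfrac14(-1-4+3)=-\tfrac12 .
\]
Hence $d(Z,\s_\omega)=-\frac12$ and $d(X,\s)=-1$.

By Taubes' theorem \cite{Tau94}, the Seiberg--Witten invariant of $F\cup Z$ in the canonical spin-c structure is $\pm1$. By the gluing theorem of \cite{KM07}, this says that $\HM(F^\circ)$ sends $x=x(Z,\s_\omega)$ to $\pm\check1$. Since $b^+(F)>0$, the map $\overline{HM}(F^\circ)$ vanishes \cite[\S27]{KM07}, so $\HM(F^\circ)$ kills $\mathcal T$. Thus $x$ is homogeneous, primitive and not in $\mathcal T$. By Theorem \ref{thm:input}(1), $x=\pm g$.

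Finally, $b_1(W)=b^+(W)=0$, so $\overline{HM}(W^\circ,\s_W)$ is an isomorphism \cite[\S39]{KM07}. Its degree is $\frac14(c_1^2+b_2(W))=0$. Hence $\HM(W^\circ,\s_W)(\check1_\Sigma)=\pm\check1$. Parts (2) and (3) of Theorem \ref{thm:input} give $\FSW(X,\s,\tau)=\pm1$. Additivity gives the result for all $k$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cap}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
We begin with (2). A path from $(\tau^j)^*\omega$ to $(\tau^k)^*\omega$ pulls back under $\tau^{-j}$ to a path from $\omega$ to $(\tau^{k-j})^*\omega$. The twist acts trivially on the homology of $X=W\cup Z$, because it is supported near a homology sphere. Proposition \ref{prop:vanish} gives $\FSW(X,\s,\tau^{k-j})=0$. Proposition \ref{prop:nonvanish} then gives $j=k$.

For (1), use Lemma \ref{lem:glue} to attach a collar. We may then assume that $\omega_t=d(e^s\varphi_{kt}^*\theta_*)$ on $[0,\epsilon)\times Y_*$. Let $\kappa$ be a function on $[0,\epsilon)$ equal to $0$ near $0$ and to $1$ near $\epsilon$. Define an isotopy of $Z$, supported in the collar, by
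\[
h_t(s,y)=\big(s,\varphi_{kt(\kappa(s)-1)}(y)\big),\qquad t\in[0,1].
\]
Then $h_0=\mathrm{id}$ and $h_1=\tau^k$. The forms $h_t^*\omega_t$ equal $d(e^s\theta_*)$ near $\partial Z$, and they run from $\omega_0$ to $(\tau^k)^*\omega_0$. By (2), $k=0$.
\end{proof}

To obtain hyperbolic manifolds we need a suitable link. Let $Y_1,\dots,Y_n$ be copies of $Y_*$, and write
\[
Y^\sharp=S^3\#Y_1\#\cdots\#Y_n=A_0\cup A_1\cup\dots\cup A_n .
\]
Here $A_0$ is $S^3$ with $n$ balls removed, and $A_j$ is $Y_j$ with one ball removed. Put $S_j=A_0\cap A_j$.

\begin{lemma}\label{lem:link}
There is a hyperbolic link $K_1\cup\dots\cup K_n\subset Y^\sharp$ with $K_j\subset\inte(A_0\cup A_j)$ for each $j$.
\end{lemma}

\begin{proof}
Start with a link for which $K_j\subset\inte(A_0\cup A_j)$ meets $S_j$ transversely in four points. Call a compact orientable $3$-manifold \emph{excellent} if it is Haken, boundary-irreducible, anannular and atoroidal.

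Myers \cite[Theorem 1.1]{Mye93} proved that a proper $1$-manifold which meets each boundary sphere in at least two points is homotopic, rel boundary, to one with excellent exterior. Apply this in each $A_i$. The exterior of the resulting link is a union of excellent pieces glued along four-holed spheres. The meridians of the arcs are non-separating in the boundaries of the pieces. Hence the four-holed spheres and the complementary annuli are incompressible in the pieces.

A union of excellent pieces along such surfaces of negative Euler characteristic is excellent \cite[Lemma 2.1]{Mye93}. By Thurston's hyperbolisation theorem \cite{Thu82}, the link is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the construction.} Apply Proposition \ref{prop:fix} to any knot in $Y_*$. This replaces $\gamma$ by a homotopic loop which is constant on a Darboux ball. Join the standard $B^4$ to these balls in $Y_1,\dots,Y_n$ by Weinstein $1$-handles. We obtain a contact structure on $Y^\sharp$. The rotation loop of $Y_j$ becomes a loop $\gamma_j$ on $Y^\sharp$ supported in $\inte A_j$.

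Take the link of Lemma \ref{lem:link}, with disjoint tubular neighbourhoods $N_j\subset\inte(A_0\cup A_j)$. The sets $A_j\cup N_j$ are pairwise disjoint. By Proposition \ref{prop:fix}, $\gamma_j$ is homotopic to a loop $\gamma_j'$ supported in $A_j\cup N_j$ and constant near a Legendrian knot $\Lambda_j\subset\inte N_j$, which is isotopic to $K_j$ in $N_j$. Each $\gamma'_j$ is then constant near the whole link $\Lambda=\Lambda_1\cup\dots\cup\Lambda_n$.

Let $(Y,\xi)$ be the Legendrian surgery on $\Lambda$. We take the numbers $tb(\Lambda_j)$ very negative. Then $Y$ is hyperbolic, by the hyperbolic Dehn surgery theorem \cite{Thu82}. The linking matrix is diagonally dominant, so $Y$ is a rational homology sphere. Let $V$ be the cobordism from $Y_1\sqcup\dots\sqcup Y_n$ to $Y$ formed by $B^4$, the $1$-handles and the $2$-handles. Filling each $Y_j$ with $F$ gives a Weinstein filling of $(Y,\xi)$, so $\xi$ is Stein fillable \cite{Eli90,Gom98}.

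The loops $\gamma'_j$ induce loops $\lambda_j$ in $\C(Y,\xi)$. These have disjoint supports, so they commute. We get a homomorphism
\[
\lambda\colon\Z^n\to\pi_1\C(Y,\xi),\qquad(k_1,\dots,k_n)\mapsto\lambda_1^{k_1}\cdots\lambda_n^{k_n}.
\]

\emph{Step 2: $\lambda$ is injective.} Fix $\mathbf k=(k_1,\dots,k_n)$. By Lemmas \ref{lem:glue} and \ref{lem:handle}, $V$ carries a symplectic loop whose concave boundary loop on $Y_j$ is homotopic to $\gamma^{k_j}$, and whose convex boundary loop represents $\lambda(\mathbf k)$.

Every closed contact $3$-manifold has a concave symplectic filling \cite{EH02}. For $(Y,\xi)$ we can choose one, $Z_0$, with $b^+(Z_0)\geq3$: attach three copies of $F$ to $[0,1]\times Y$ by $1$-handles, and cap off the result. Give $Z_0$ the constant symplectic loop.

Suppose that $\lambda(\mathbf k)$ is trivial, and fix an index $i$. By Lemma \ref{lem:glue}, the symplectic loop on $V$ extends over $V\cup Z_0$. By Lemmas \ref{lem:F} and \ref{lem:glue}, it extends further over a copy of $F$ glued to each $Y_j$ with $j\neq i$. The result is a connected manifold $Z$ with $\partial Z=-Y_i$ and $b^+(Z)\geq3$. It carries a symplectic loop whose concave boundary loop is homotopic to $\gamma^{k_i}$. Theorem \ref{thm:cap}(1) gives $k_i=0$. As $i$ was arbitrary, $\mathbf k=0$.

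\emph{Step 3: from loops to contactomorphisms.} The identity component of $\Diff(Y)$ is contractible \cite{Gab01}. So \eqref{eq:gray} identifies $\pi_1\C(Y,\xi)$ with $\K(Y,\xi)$, and $\lambda$ embeds $\Z^n$ in $\K(Y,\xi)$.

A trivialisation of $TY$ identifies the space of co-oriented plane fields with $\mathrm{Map}(Y,S^2)$. By obstruction theory, the fundamental group of each component of this space is built from subquotients of
\[
H^1(Y;\pi_2S^2)=0,\qquad H^2(Y;\pi_3S^2)\cong H_1(Y;\Z),\qquad H^3(Y;\pi_4S^2)\cong\Z/2 .
\]
It is therefore finite. Hence a finite-index subgroup of $\lambda(\Z^n)$ consists of formally trivial elements. This subgroup is isomorphic to $\Z^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
Apply Proposition \ref{prop:fix} to $\gamma$ and $K$. For $p$ sufficiently negative, we can stabilise the resulting knot $\Lambda$ until $tb(\Lambda)-1=p$, and the $p$-surgery is a hyperbolic rational homology sphere. Steps 2 and 3 above apply with $n=1$, taking $V$ to be the trace of the Legendrian surgery on $\Lambda$.
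\end{proof}

\end{document}
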